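\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[An obstruction to categorification]{Saddles, kinks and an obstruction
to categorifying the $\SO(2N+1)$ Kauffman polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider homology theories of unoriented link diagrams which have saddle
maps and change only by a degree shift under the first Reidemeister move. We
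prove that the homology of the unknot has even dimension, unless it contains
classes whose degree is twice that shift. Hence the quantum invariant of a
non-trivial self-dual irreducible representation of odd dimension has no such
categorification with unknot homology of the expected size. Examples are the
$\SO(2N+1)$ Kauffman polynomial, the $G_2$ invariant and the colored Jones
polynomials with even colors.

We also prove that for odd $n$ no complex of matrix factorizations of the
Gukov--Walcher potential $x^{n-1}+xy^2$ can serve as an unoriented crossing.
Thus the Khovanov--Rozansky construction for even orthogonal groups has no odd
counterpart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The $\SO(n)$ Kauffman polynomial and its categorification}

Number the four legs of a tangle counterclockwise, starting at the lower left.
Let $I$ be the crossingless tangle joining $1$ to $4$ and $2$ to $3$, and let
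$E$ be the one joining $1$ to $2$ and $3$ to $4$. Let $X$ be the crossing which
is positive when both strands point upwards, and let $\bar X$ be the opposite
crossing. The $\SO(n)$ Kauffman polynomial \cite{Ka} of an unoriented link
diagram obeys the local relation
\[
P(X)-P(\bar X)=(q-q^{-1})\bigl(P(I)-P(E)\bigr).
\]
A kink of writhe $\pm1$ multiplies it by $q^{\pm(n-1)}$, and its value on the
round circle $O$ is
\begin{equation}\label{e.delta}
\delta_n=1+\frac{q^{n-1}-q^{1-n}}{q-q^{-1}}.
\end{equation}

Gukov and Walcher \cite{GW} observed that $q^{n-2}\delta_n$ is the graded
dimension of the Jacobi algebra of
\begin{equation}\label{e.GW}
W_{\SO(n)}=x^{n-1}+xy^2,\qquad \deg x=2,\quad \deg y=n-2.
\end{equation}
They proposed to categorify $P$ by matrix factorizations of this potential,
along the lines of \cite{KR1}. For even $n$, Khovanov and Rozansky \cite{KR}
constructed a crossing complex, proved its invariance under the first two
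Reidemeister moves and conjectured invariance under the third. Their formulas
use the fact that for even $n$ the potential changes sign under
$(x,y)\mapsto(-x,-y)$.

This left the odd case open. It is an instance of Khovanov's general problem
\cite{Kh3} of categorifying the Reshetikhin--Turaev invariant \cite{RT} of any
irreducible representation $V$, with the unknot homology being a Frobenius
algebra of dimension $\dim V$. Another instance is the categorification of
Kuperberg's $G_2$ link invariant \cite{Ku}.

We will show that neither of these two problems has a solution in terms of
unoriented diagrams. The obstruction comes from the first Reidemeister move
alone, and it is not specific to matrix factorizations.

\subsection{The parity of the unknot homology}

An \emph{unoriented homology theory} assigns a finite-dimensional graded vector
space $H(D)$ to each unoriented link diagram $D$. It turns disjoint unions into
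tensor products. It assigns maps to births, deaths and saddles performed away
from the crossings. A kink of writhe $\pm1$ shifts the degree by $\pm\kappa$,
and we call $\kappa$ the \emph{framing degree}. The precise statement is
Definition~\ref{d.theory}. It does not involve the second and third
Reidemeister moves, any skein exact sequence, or any movie move in which a
strand passes over another. Degrees may lie in any abelian group, and the ground
field has characteristic $0$ or $2$.

\begin{theorem}\label{t.main}
Let $H$ be an unoriented homology theory with framing degree $\kappa$. If
$\dim H(O)$ is odd, then $H(O)$ is non-zero in degree $2\kappa$ and in degree
$-2\kappa$.
\end{theorem}

For a quantum invariant, these degrees lie outside the range of the quantum
dimension.

\begin{corollary}\label{c.RT}
Let $V$ be a non-trivial self-dual irreducible representation of a simple Lie
algebra, and suppose that $\dim V$ is odd. If the graded Euler characteristic of
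an unoriented homology theory $H$ is the Reshetikhin--Turaev invariant of $V$,
then
\[
\dim H(O)\ge \dim V+4,
\]
and $H(O)$ has both even and odd elements. In particular, there is no such
theory in which the graded dimension of $H(O)$ is the quantum dimension of $V$.
\end{corollary}

The corollary applies to the vector representation of $\SO(2N+1)$, to the
$7$-dimensional representation of $G_2$, to the representations
$\mathrm{Sym}^{2k}\mathbb{C}^2$ of $\mathrm{SU}(2)$ with $k\geq 1$, and to the
adjoint representation of every simple Lie algebra of odd rank.

A matrix factorization construction needs a sign on each edge of a diagram.
There are two natural ways to make it independent of the orientation of the
link. In a \emph{checkerboard model} the edges are oriented by the checkerboard
coloring, and the link is never oriented. In a \emph{reversible model} the link
is oriented, and reversing a strand amounts to a substitution $\sigma$ with
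$\sigma(W)=-W$. The convention of \cite{KR} is the case $\sigma=-\id$. For odd
$n$ the potential \eqref{e.GW} also admits such substitutions, but none of them
is an involution, so reversible models need a separate argument. In both kinds
of models a crossing may be an arbitrary bounded complex of matrix
factorizations; see subsection~\ref{ss.models}.

\begin{theorem}\label{t.MF}
Let $n\ge3$ be odd, and let the ground field have characteristic $0$.
\begin{enumerate}
\item[(a)] No potential has a checkerboard model whose graded Euler
characteristic is the $\SO(n)$ Kauffman polynomial.
\item[(b)] The potential $W_{\SO(n)}$ has no reversible model with this Euler
characteristic.
\end{enumerate}
\end{theorem}

In the appendix we prove the analogous statement for colored Jones polynomials,
and we show that for $N\ge2$ the $\Sp(2N)$ Kauffman polynomial has no potential
at all. Thus among the groups $\SO(n)$, $n\ge3$, and $\Sp(2N)$, a checkerboard
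model is possible only for $\Sp(2)=\mathrm{SU}(2)$ and for the even orthogonal
groups. These are the cases treated in \cite{Kh1}, \cite{KR1} and \cite{KR}.

\subsection{The outline of the proof}

Consider the figure-eight curve, a diagram of the unknot with one crossing. The
algebra $A$ of the unknot acts on its homology through either lobe. The two
actions differ by an automorphism $\phi$ of $A$. The half-turn exchanging the
lobes shows that $\phi^2=\id$.

Now join the lobes by a band and cut this band again. The result is a tube
between the lobes, and its map is a socle element of $A$ multiplied by the
(super)trace of $\phi$. The intermediate diagram is again a one-crossing unknot,
but its writhe is the opposite one. Its homology is therefore displaced by
$2\kappa$, so the first saddle vanishes on the generator for degree reasons.
Hence $\phi$ is a traceless involution, and $\dim A$ is even.

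The closed surface behind this computation is a Klein bottle, presented once as
a twisted torus and once as a union of two M\"obius bands. For abstract surfaces
the resulting identity is the known Klein bottle axiom of unoriented
two-dimensional field theory, due to Alexeevski and Natanzon \cite{AN} and to
Turaev and Turner \cite{TT}. The vanishing of a non-orientable saddle was found
for even $n$ by an explicit calculation in \cite[Propositions 4.3 and 4.4]{KR}.
Our point is that the framing shift forces such a vanishing in general, and that
the Klein bottle identity needs no functoriality for link cobordisms.

\subsection{The scope of the results}

Known theories of odd rank avoid Theorem~\ref{t.main} in different ways. The
$\mathrm{SU}(3)$ homology of \cite{KR1} depends on orientations. The colored
homologies of \cite{Kh2} are built from cables, and a change of framing is not
required to be a shift. The theories based on categorified projectors
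\cite{CK}, \cite{CHK}, and Webster's theory for the three-dimensional
representation of $\mathrm{SU}(2)$ \cite{We}, have infinite-dimensional unknot
homology. The instanton homology $J^\sharp$ of Kronheimer and Mrowka \cite{KM}
is unoriented and has rank $3$, but it comes without a $q$-grading.
Corollary~\ref{c.RT} shows that a categorification of an odd-dimensional
self-dual representation must make some concession of this kind.

We do not exclude constructions which use the orientation of a link and have no
local reversal symmetry. Nor do we exclude theories whose unknot homology has
additional cancelling classes in degrees $\pm2\kappa$. The parity obstruction
says nothing about even-dimensional representations, such as the smallest
non-trivial ones of $F_4$ and $E_8$.

\section{Flat cobordisms and homology theories}

\subsection{A category of flat cobordisms}

A \emph{diagram} is an unoriented link diagram in the plane. A \emph{flat
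cobordism} is a finite sequence of planar isotopies, births, deaths and saddles.
Moves of the last three kinds take place in discs which contain no crossings. A
flat cobordism sweeps out a surface in $\mathbb{R}^2\times[0,1]$, on which the
crossings trace double lines. Two flat cobordisms are \emph{equivalent} if their
surfaces are related by an ambient isotopy which fixes the boundary and keeps
the double lines transverse to the horizontal planes.

Fix an abelian group $\Gamma$ and a field $\kk$ of characteristic $0$ or $2$. A
\emph{graded space} is a finite-dimensional $\kk$-vector space graded by
$\ZZ_2\times\Gamma$. We call the two gradings \emph{parity} and \emph{degree}.
Tensor products follow the Koszul sign rule. For $\Gamma=\ZZ$, the graded Euler
characteristic counts an element of parity $j$ and degree $i$ as $(-1)^jq^i$.

\begin{definition}\label{d.theory}
An \emph{unoriented homology theory} with framing degree $\kappa\in\Gamma$
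assigns a graded space $H(D)$ to each diagram $D$ and a homogeneous linear map
$H(S)$ to each flat cobordism $S$, subject to the conditions below. All maps are
defined, and all identities between maps are required, only up to non-zero
constant factors.
\begin{enumerate}
\item[(H1)] The map $H(S)$ depends only on the equivalence class of $S$, and $H$
respects compositions and identities. Planar isotopies preserve degree and
parity. There is $d\in\Gamma$ such that saddles have degree $d$, while births
and deaths have degree $-d$.
\item[(H2)] We have $H(\varnothing)=\kk$. For diagrams lying in disjoint discs
there are graded isomorphisms $H(D\sqcup D')\cong H(D)\otimes H(D')$, which are
unital, associative and symmetric. The union of two flat cobordisms taking place
in disjoint, possibly moving, discs induces the tensor product of their maps.
\item[(H3)] If $D'$ is obtained from $D$ by inserting a kink of writhe $\pm1$ in
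a small disc, then there is a homogeneous isomorphism $H(D)\to H(D')$ of degree
$\pm\kappa$. These isomorphisms are compatible with (H2), and they commute with
flat cobordisms which are stationary over that disc.
\end{enumerate}
\end{definition}

Conditions (H1) and (H2) are built into a cube of resolutions formed from
unoriented planar graphs and their cobordisms, as in \cite{BN}: a flat cobordism
acts on each resolution, and it commutes with the differential because the
differential is supported near the crossings. Condition (H3) then holds whenever
the first Reidemeister move is a homotopy equivalence of tangle complexes, up to
shift.

\subsection{The algebra of the unknot}

Let $H$ be an unoriented homology theory with $H(O)\ne0$. A birth followed by a
merge is equivalent to the identity. Hence the element $1\in H(O)$ produced by a
birth is non-zero. Its degree is $-d$.

Let $A$ be the space $H(O)$, regraded so that $1$ is even and has degree zero.
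Regrading is a homogeneous isomorphism, so it changes identities between tensor
products of maps at most by overall signs. Normalize the merge map
$A\otimes A\to A$ so that $1$ is a left unit. This product preserves degree and
parity. The usual equivalences of cobordisms show that it is associative and
supercommutative up to constant factors. Evaluating on units, we see that these
factors are equal to $1$.

Let $\epsilon\colon A\to\kk$ be the map of a death. Let $\Delta\in A\otimes A$
be the element produced by a birth followed by a split. Given a homogeneous
basis $e_i$ of $A$, write $\Delta=\sum_i f_i\otimes e_i$. An S-shaped cylinder is
equivalent to a straight one, so the map
$a\mapsto\sum_i\pm f_i\,\epsilon(e_ia)$ is a non-zero multiple of the identity.
Therefore the $f_i$ also form a basis, and after rescaling $\epsilon$ we have
\begin{equation}\label{e.dual}
\Delta=\sum_i f_i\otimes e_i,\qquad \epsilon(f_ie_j)=\pm\delta_{ij}.
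\end{equation}
Here and below, $\pm$ stands for a Koszul sign which may depend on the index.
Its value will not matter.

\section{The figure-eight curve}

\subsection{An involution of the unknot algebra}

Fix $w=\pm1$. Let $D$ be the figure-eight curve of writhe $w$, with its crossing
at the origin and its lobes to the left and to the right. It is the closure of
$X$ or $\bar X$ along the pairs of legs $(1,4)$ and $(2,3)$. We draw $D$ so that
it is invariant under the half-turn about the origin. The half-turn takes the
overcrossing strand to itself, so it preserves $D$ as a diagram. Put $M=H(D)$.

Place a circle to the left of $D$ and merge it with the left lobe. This gives a
map $A\otimes M\to M$, which we write as $a\otimes v\mapsto\ell(a)v$ and
normalize by $\ell(1)=\id$. A circle on the right gives operators $r(a)$ in the
same way. Successive merges may be performed in either order. Hence $\ell$ and
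$r$ are graded $A$-module structures on $M$, and they supercommute. As before,
the constant factors in these identities are found to be $1$ by evaluation on
units.

\begin{lemma}\label{l.inv}
With respect to $\ell$, the module $M$ is free on one generator $g$ of degree
$w\kappa-d$. There is a linear map $\phi\colon A\to A$, preserving degree and
parity, such that
\begin{equation}\label{e.phi}
r(a)=\ell\bigl(\phi(a)\bigr),\qquad \phi^2=\id.
\end{equation}
\end{lemma}

\begin{proof}
Regard the right lobe as a kink on the left one. By (H3), its removal identifies
$M$ with a shift of $H(O)$, and it identifies $\ell$ with the multiplication in
$A$. Let $g$ be the element corresponding to $1$. It has degree $w\kappa-d$.

Define $\phi$ by $r(a)g=\ell(\phi(a))g$. The operators $r(a)$ and
$\ell(\phi(a))$ both supercommute with every $\ell(b)$, and they agree on $g$.
Hence they agree on $M$.

The half-turn is a planar isotopy from $D$ to itself, and it induces an even
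automorphism $R$ of $M$. It carries the left merge to the right merge and
conversely. The rotation of a round circle about its center sweeps out the
product cylinder, so it acts trivially on $A$. By (H1) and (H2),
\[
R\,\ell(a)R^{-1}=r(a),\qquad R\,r(a)R^{-1}=\ell(a),
\]
where the constant factors are fixed by setting $a=1$. Conjugating the first
identity of \eqref{e.phi} by $R$, we get
$\ell(a)=r(\phi(a))=\ell(\phi^2(a))$. Since $\ell$ is faithful, $\phi^2=\id$.
\end{proof}

\subsection{A non-orientable saddle}

Join the upper sides of the two lobes by an arc $\gamma$ which passes above the
origin. Let $S\colon D\to D'$ be the saddle along $\gamma$, and let
$\bar S\colon D'\to D$ be the reverse saddle.

\begin{lemma}\label{l.vanish}
If $H(O)$ vanishes in degree $2w\kappa$, then $H(S)g=0$.
\end{lemma}

\begin{proof}
In $D'$ the legs $3$ and $4$ of the crossing are joined by a short arc. The legs
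$1$ and $2$ are joined by a long arc which goes around it. Thus $D'$ is a circle
with one kink on its inner side.

We can orient $D$ so that its strands at the crossing run as $1\to3$ and
$2\to4$. We can orient $D'$ so that they run as $1\to3$ and $4\to2$. Exactly one
strand is reversed, so $D'$ has writhe $-w$.

By (H1), the element $H(S)g$ has degree $w\kappa$. By (H3), the part of $H(D')$
of this degree is isomorphic to the part of $H(O)$ of degree $2w\kappa$.
\end{proof}

\begin{lemma}\label{l.tube}
Up to a non-zero factor, $H(\bar S)H(S)=\sum_i\pm\,\ell(f_i)\,r(e_i)$.
\end{lemma}

\begin{proof}
The surface of $\bar S\circ S$ is $D\times[0,1]$ with a thin tube attached along
$\gamma\times\{\frac12\}$. Push the middle of the tube towards the initial time,
and slide its feet to the leftmost and rightmost points of $D$. This isotopy
does not touch the double line. In the resulting movie a circle is born above
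$D$ and splits in two. The two circles then move to the left and to the right of
$D$ and merge with its lobes. By (H1), (H2) and \eqref{e.dual}, this movie
induces the stated map.
\end{proof}

\subsection{Proof of the parity theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Suppose that $H(O)$ is non-zero and vanishes in degree $2w\kappa$ for one of the
two values $w=\pm1$. By Lemmas~\ref{l.vanish} and~\ref{l.tube}, the operator
$\sum_i\pm\ell(f_i)r(e_i)$ annihilates $g$. By Lemma~\ref{l.inv}, this means
that
\begin{equation}\label{e.klein}
\sum_i\pm f_i\,\phi(e_i)=0\quad\text{in }A.
\end{equation}
Since $\phi$ is a graded involution, we may choose the homogeneous basis $e_i$ so
that the matrix of $\phi$ is triangular with diagonal entries $\pm1$. Then
\eqref{e.dual} gives $\epsilon(f_i\phi(e_i))=\pm1$ for each $i$. Applying
$\epsilon$ to \eqref{e.klein}, we find that a sum of $\dim A$ terms, each equal
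to $\pm1$, vanishes in $\kk$. In characteristic $0$ or $2$ this forces $\dim A$
to be even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.RT}]
Let $\lambda\neq0$ be the highest weight of $V$, and let $\rho$ be the half-sum
of the positive roots. The invariant of the unknot is
\[
\delta_V=\sum_\mu \dim V_\mu\; q^{(\mu,2\rho)},
\]
and a positive kink multiplies it by $q^{(\lambda,\lambda+2\rho)}$. Comparing
with (H3), we get $\kappa=(\lambda,\lambda+2\rho)$. Every weight $\mu$ of $V$
satisfies $|(\mu,2\rho)|\le(\lambda,2\rho)<\kappa$. Hence $\delta_V$ has no terms
of degree $\pm2\kappa$.

The number $\dim H(O)$ is congruent modulo $2$ to $\delta_V(1)=\dim V$, so it is
odd. By Theorem~\ref{t.main}, the parts of $H(O)$ of degrees $2\kappa$ and
$-2\kappa$ are non-zero. Their Euler characteristics vanish, so each of them has
an even and an odd element. The remaining degrees contribute at least $\dim V$.
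\end{proof}

\section{Matrix factorizations}

\subsection{Arcs and circles}

From now on $\kk$ has characteristic $0$. Let $\bx=(x_1,\dots,x_m)$ be variables
of positive degrees $w_1,\dots,w_m$. A \emph{potential} is a homogeneous
polynomial $W\in\kk[\bx]$ of degree $2h$, with $w_a\le h$ for all $a$, whose
Jacobi algebra $J=\kk[\bx]/(\partial_1W,\dots,\partial_mW)$ is
finite-dimensional. The partial derivatives form a regular sequence, so
\begin{equation}\label{e.hilb}
\dim_qJ=\prod_{a=1}^m\frac{1-q^{2h-w_a}}{1-q^{w_a}}.
\end{equation}
Put $d=\sum_a(h-w_a)$. Then $J$ is a Frobenius algebra whose trace $\epsilon$ is
supported in the top degree $2d$. Let $\Delta=\sum_if_i\otimes e_i\in J\otimes J$
be the sum over dual bases, so that $\epsilon(f_ie_j)=\delta_{ij}$. The element
$\Delta$ has degree $2d$.

We use the conventions of \cite[Section 2]{KR}. A matrix factorization is a free
$\ZZ_2\times\ZZ$-graded module with a twisted differential of degree $h$. The
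symbol $\{k\}$ denotes a shift of degree, and $\Hom^\bullet$ denotes morphisms
of both parities modulo homotopy. A \emph{complex} is a bounded complex over the
homotopy category of matrix factorizations. We write $T\sim T'$ if two complexes
become homotopy equivalent after shifts of parity and of homological degree. No
shift of the $q$-degree is allowed in this notation.

The $j$-th leg of a tangle carries a sign and a copy $\bx^{(j)}$ of the
variables. It contributes $\pm W_j=\pm W(\bx^{(j)})$ to the factorized
polynomial. To \emph{close} two legs of opposite signs, we identify their
variables and remove them from the ground ring. When all legs are closed, we take
homology, first with respect to the twisted differential and then with respect
to the differential of the complex.

An \emph{arc} between legs $i$ and $j$ is a Koszul factorization of
$\pm W_i\pm W_j$ built on a sequence
\[
x^{(j)}_a-\tau(x_a)^{(i)},\qquad a=1,\dots,m,
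\]
where $\tau$ is a graded automorphism of $\kk[\bx]$. The arc is \emph{straight}
if $\tau=\id$. The free generators of an arc are indexed by subsets
$B\subset\{1,\dots,m\}$ and have degrees $\sum_{a\in B}(w_a-h)$. We need three
standard facts.

\begin{enumerate}
\item[(A1)] A Koszul factorization of a given polynomial built on a homogeneous
regular sequence depends, up to isomorphism, only on the ideal which the sequence
generates \cite[subsection 2.2 and Theorem 2.1]{KR}. Hence applying graded
automorphisms to the variables of its legs takes an arc to an arc. Applying the
same automorphism to both legs takes a straight arc to a straight arc.

\item[(A2)] Gluing a straight arc to a leg only renames the variables of this
leg, up to homotopy equivalence \cite[Theorem 2.2]{KR}. The variables at the two
ends of a straight arc act homotopically on it. Up to parity, the dual of a
straight arc is the straight arc with opposite signs, shifted by $\{d\}$
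\cite[subsection 2.2]{KR}.

\item[(A3)] The closure of a straight arc is the Koszul complex of the partial
derivatives of $W$. Its homology is $J\{-d\}$, placed in a single parity. The
closure of any arc whose legs have opposite signs has homology only in degrees
$\ge-d$, because all its generators have degrees $\ge-d$.
\end{enumerate}

\subsection{Saddle morphisms}

Put $U=W_1-W_2+W_3-W_4$. We use the letters $I$ and $E$ also for the
factorizations of $U$ formed by the corresponding pairs of straight arcs. For
the potential \eqref{e.GW} with even $n$, the next lemma is
\cite[Proposition 4.2]{KR}.

\begin{lemma}\label{l.saddle}
We have $\Hom^\bullet(I,I)=J\otimes J$, where the two factors act through the
left and the right arc. There are morphisms $s\colon I\to E$ and
$\bar s\colon E\to I$ of degree $d$ such that $\bar s\,s=\Delta$.
\end{lemma}

\begin{proof}
The space $\Hom^\bullet(Y,Y')$ is the homology of $Y'\otimes Y^*$. By (A2) and
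(A3),
\[
\Hom^\bullet(I,I)\cong J\otimes J,\qquad
\Hom^\bullet(I,E)\cong J\{d\}\cong\Hom^\bullet(E,I).
\]
Let $s$ and $\bar s$ be homogeneous generators of the last two $J$-modules.

The variables $\bx^{(1)}$ and $\bx^{(2)}$ act homotopically on $E$. Hence
$(a\otimes1-1\otimes a)\,\bar ss=0$ for all $a\in J$. The Frobenius form
identifies $J\otimes J$ with the space of linear endomorphisms of $J$, and it
identifies $\Delta$ with the identity. Our condition says that $\bar ss$ is a
$J$-linear endomorphism. So $\bar ss=(u\otimes1)\Delta$ for some $u\in J$. Both
$\bar ss$ and $\Delta$ have degree $2d$, so $u$ is a constant.

It remains to see that $u\ne0$. For finite-rank factorizations $Y,Y'$ of a
polynomial with an isolated singularity, composition followed by the
Kapustin--Li trace is a non-degenerate pairing
\[
\Hom^\bullet(Y',Y)\otimes\Hom^\bullet(Y,Y')\longrightarrow
\Hom^\bullet(Y,Y)\longrightarrow\kk,
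\]
see \cite{DM}. We apply this to $U$ and to $s\neq 0$. Some $J$-multiple of
$\bar s$ has a non-zero composition with $s$, so $\bar ss\ne0$. Rescaling $s$
gives $u=1$.
\end{proof}

\subsection{Two kinds of unoriented models}\label{ss.models}

We give a leg the sign $+$ if it is oriented outwards and the sign $-$ if it is
oriented inwards. Let $c$ be an integer. A complex assigned to a crossing
\emph{satisfies the first move with exponent $c$} if closing any two adjacent
legs of opposite signs produces, up to $\sim$, a straight arc shifted by
$\{\pm c\}$. Here $\pm1$ is the writhe of the resulting kink.

Color the regions of a diagram in the checkerboard fashion, with the unbounded
region white. Orient each edge so that the black region is on its left. Then the
signs of the legs alternate around each crossing, and every crossing can be drawn
as $X$ or $\bar X$ with the signs of $U$. This drawing is unique up to the
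half-turn, which permutes the legs by $(13)(24)$.

\begin{definition}
A \emph{checkerboard model} with exponent $c$ assigns to each of $X$ and $\bar X$
a complex of factorizations of $U$ which satisfies the first move with exponent
$c$ and is invariant, up to $\sim$, under the half-turn.
\end{definition}

\begin{definition}
A \emph{reversible model} with exponent $c$ consists of complexes for the
positive and negative oriented crossings, satisfying the first move with exponent
$c$, and of a graded automorphism $\sigma$ of $\kk[\bx]$ with $\sigma(W)=-W$. We
require that applying $\sigma$ to the variables of both legs of either strand
turns the complex of an oriented crossing, up to $\sim$, into the complex of the
same crossing with that strand reversed.
\end{definition}

In either case the homology of a diagram is obtained by taking the tensor product
of its crossing complexes and closing all legs. Suppose that its Euler
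characteristic is the $\SO(n)$ Kauffman polynomial with $n\geq3$, possibly up to
sign. Then (A3) and the value on a kink show that
\begin{equation}\label{e.num}
\dim J=n,\qquad d=n-2,\qquad c=n-1.
\end{equation}

\subsection{A trace identity}

The following proposition replaces Lemmas~\ref{l.vanish} and~\ref{l.tube}. Note
that the arc in its second condition need not be straight.

\begin{proposition}\label{p.trace}
Let $T$ be a complex of factorizations of $U$, and let $2c>d$. Suppose that, up
to $\sim$,
\begin{enumerate}
\item[(i)] closing the legs $2,3$ of $T$ gives a straight arc shifted by
$\{-c\}$;
\item[(ii)] closing the legs $3,4$ of $T$ gives an arc shifted by $\{c\}$.
\end{enumerate}
Let $M$ be the homology of $T$ closed along $(1,4)$ and $(2,3)$. Let $\ell$ and
$r$ be the actions of $J$ on $M$ through $\bx^{(1)}$ and $\bx^{(2)}$. Then $\ell$
is faithful, $r=\ell\circ\phi$ for a graded algebra endomorphism $\phi$ of $J$,
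and
\[
\tr\phi=0.
\]
\end{proposition}

\begin{proof}
For a factorization $Y$ of $U$, join its legs $1,2,3,4$ to the legs $4,3,2,1$ of
$T$, and denote the resulting homology by $\langle Y\rangle$. Morphisms of
factorizations induce maps of the same degree between these spaces, and
compositions are respected up to sign.

By (A2) we have $\langle I\rangle=M$. The element $a\otimes b\in\Hom^\bullet(I,I)$
acts on it as $\ell(a)r(b)$. In particular, both actions do factor through $J$.
By (i) and (A3), $M$ is free with respect to $\ell$ on a generator $g$ of degree
$-d-c$. The operators $r(a)$ commute with $\ell$, so $r=\ell\circ\phi$ for a
graded algebra endomorphism $\phi$.

The space $\langle E\rangle$ is the homology of $T$ closed along $(3,4)$ and
$(1,2)$. By (ii) and (A3), it lies in degrees $\ge c-d$. The saddle $s$ sends $g$
to an element of degree $-c<c-d$, which must be zero. By Lemma~\ref{l.saddle},
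$\Delta$ annihilates $g$. Thus $\sum_if_i\,\phi(e_i)=0$ in $J$, and applying
$\epsilon$ we get $\tr\phi=0$.
\end{proof}

\begin{proposition}\label{p.models}
Let $2c>d$.
\begin{enumerate}
\item[(a)] If $W$ has a checkerboard model with exponent $c$, then $J$ has a
graded algebra involution of trace zero. In particular, $\dim J$ is even.
\item[(b)] If $W$ has a reversible model with exponent $c$ and substitution
$\sigma$, then $J$ has a graded algebra automorphism $\phi$ such that
$\tr\phi=0$ and $\phi^2=\sigma^2$ on $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $T$ be the complex of $\bar X$. Closing its legs $2,3$ gives a kink of
writhe $-1$, and closing its legs $3,4$ gives a kink of writhe $+1$. So
Proposition~\ref{p.trace} applies. The half-turn induces a linear automorphism of
$M$ which interchanges $\ell$ and $r$. As in Lemma~\ref{l.inv}, it follows that
$\phi^2=\id$.

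(b) Let $T_0$ be the complex of $\bar X$ with strands oriented as $1\to3$ and
$2\to4$. It is a negative crossing, and it factorizes $-W_1-W_2+W_3+W_4$. Let $T$
be obtained from $T_0$ by applying $\sigma$ to the legs $1$ and $4$. Then $T$ is
a complex of factorizations of $U$. Condition (i) follows from the first move for
$T_0$ and from (A1).

To check (ii), let $T_1$ be obtained from $T_0$ by applying $\sigma$ to the legs
$2$ and $4$. Up to $\sim$, it is the complex of the positive crossing with
strands $1\to3$ and $4\to2$. Hence closing its legs $3,4$ gives a straight arc
shifted by $\{c\}$. The complex $T$ is obtained from $T_1$ by applying $\sigma$
to leg $1$ and $\sigma^{-1}$ to leg $2$. So (ii) follows from (A1).

It remains to compute $\phi^2$. Let $M_0$ be the homology of $T_0$ closed along
$(1,4)$ and $(2,3)$, with left and right actions $\ell_0$ and $r_0$. By the first
move, $M_0$ is free of rank one with respect to $\ell_0$, so
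$r_0=\ell_0\circ\phi_0$ for some $\phi_0$. Applying $\sigma$ to the coefficients
identifies $M_0$ with $M$, in such a way that $\ell=\ell_0\circ\sigma^{-1}$ and
$r=r_0$. Therefore
\[
\phi=\sigma\phi_0.
\]

Now reverse both strands of $T_0$, one after the other. This shows that applying
$\sigma$ to all four legs turns $T_0$, up to $\sim$, into its image under the
half-turn. Hence there is a linear automorphism $R$ of $M_0$ with
\[
R\,\ell_0(a)R^{-1}=r_0(\sigma a),\qquad R\,r_0(a)R^{-1}=\ell_0(\sigma a).
\]
Conjugating the identity $r_0(a)=\ell_0(\phi_0a)$ by $R$, we obtain
\[
\ell_0(\sigma a)=r_0(\sigma\phi_0a)=\ell_0(\phi_0\sigma\phi_0a).
\]
Thus $\phi_0\sigma\phi_0=\sigma$, and $\phi^2=\sigma^2$. In particular, $\phi$ is
invertible.
\end{proof}

\subsection{The Gukov--Walcher potential}

The Jacobi algebra of \eqref{e.GW} has the basis $1,x,\dots,x^{n-2},y$ and the
relations
\begin{equation}\label{e.rel}
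xy=0,\qquad y^2=-(n-1)\,x^{n-2}.
\end{equation}
For even $n$, the substitution $(x,y)\mapsto(-x,-y)$ of \cite{KR} has trace
$\sum_{i=0}^{n-2}(-1)^i-1=0$ on this algebra, in agreement with
Proposition~\ref{p.models}.

\begin{proof}[Proof of Theorem~\ref{t.MF}]
By \eqref{e.num}, we have $2c>d$ and $\dim J$ is odd. So part (a) follows from
Proposition~\ref{p.models}(a).

For part (b), let $\sigma$ and $\phi$ be as in Proposition~\ref{p.models}(b).
Since $\deg y$ is odd, every homogeneous component of $J$ has dimension at most
one. Hence in $J$ we have
\[
\sigma(x)=\nu x,\qquad \phi(x)=\alpha x,\qquad \phi(y)=\beta y
\]
for some non-zero constants. They satisfy $\alpha^2=\nu^2$ and, by \eqref{e.rel},
$\beta^2=\alpha^{n-2}$.

We claim that $\nu^{n-1}=-1$. If $n\ge5$, then for degree reasons $\sigma$
rescales $x$ and $y$ already in $\kk[x,y]$, and the claim follows from
$\sigma(W)=-W$. If $n=3$, put $v=x+y^2/2$, so that $W=v^2-y^4/4$. Write
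$\sigma(y)=ty$ and $\sigma(v)=t'v+t''y^2$, with $t,t'\ne0$. The coefficient of
$vy^2$ in $\sigma(W)$ shows that $t''=0$, and then $t^4=-1$. Since $x=-y^2/2$ in
$J$, we get $\nu=t^2$ and $\nu^2=-1$.

As $n-1$ is even, it follows that $\alpha^{n-1}=\nu^{n-1}=-1$. Therefore
\[
0=\tr\phi=\sum_{i=0}^{n-2}\alpha^i+\beta=\frac{2}{1-\alpha}+\beta.
\]
Squaring, we find
\[
\frac{4}{(1-\alpha)^2}=\beta^2=\alpha^{n-2}=-\frac1\alpha.
\]
This says that $(1+\alpha)^2=0$. But $\alpha=-1$ contradicts $\alpha^{n-1}=-1$,
because $n-1$ is even.
\end{proof}

\appendix

\section{Colored Jones polynomials and the symplectic case}

\subsection{The $\mathrm{SU}(2)$ case}

The quantum dimension of $\mathrm{Sym}^k\mathbb{C}^2$ is $q^{-k}\dim_qJ$ for the
potential $W=u^{k+2}$ with $\deg u=2$. Here $d=k$, and the framing exponent of
the colored Jones polynomial is $c=k(k+2)/2$.

\begin{proposition}
For even $k\ge2$, the potential $u^{k+2}$ has neither a checkerboard model nor a
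reversible model with exponent $k(k+2)/2$.
\end{proposition}

\begin{proof}
We have $2c>d$, and $\dim J=k+1$ is odd. This excludes checkerboard models. In a
reversible model $\sigma(u)=\nu u$ with $\nu^{k+2}=-1$. The automorphism of
Proposition~\ref{p.models}(b) has the form $\phi(u)=\alpha u$ with
$\alpha^2=\nu^2$, so $\alpha^{k+2}=-1$. Its trace $\sum_{i=0}^k\alpha^i$
vanishes, so $\alpha^{k+1}=1$. Hence $\alpha=-1$, which contradicts
$\alpha^{k+2}=-1$.
\end{proof}

\subsection{The $\Sp(2N)$ case}

Up to sign conventions, the $\Sp(2N)$ Kauffman polynomial is the specialization
$n=-2N$. Its unknot has even rank, so Theorem~\ref{t.main} does not apply. For
matrix factorizations there is a more elementary obstruction.

\begin{proposition}
If $N\ge2$, then no potential satisfies $q^{-d}\dim_qJ=\pm\delta_{-2N}$.
\end{proposition}

\begin{proof}
By \eqref{e.delta}, such a potential would have
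\[
\dim_qJ=\frac{(1-q^{2N})(1-q^{4N+4})}{(1-q^2)(1-q^{2N+2})}.
\]
A rational function has at most one expression as a finite product of integer
powers of the binomials $1-q^j$, $j\ge1$. In \eqref{e.hilb} the factors with
$w_a=h$ are equal to $1$. Among the remaining ones, every exponent $j$ in the
numerator exceeds $h$, and every exponent in the denominator is less than $h$.
For $N\ge2$ nothing cancels in the displayed fraction, and its numerator has the
exponent $2N$, which is less than the exponent $2N+2$ in its denominator. This is
a contradiction.
\end{proof}

\end{document}
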